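\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Mb}{{\mathcal M_b}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sym}{sym}

\title[Bilevel training of PDE-constrained regularizers]{Bilevel training of PDE-constrained regularizers: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 26B30, 94A08}
\keywords{image denoising, bilevel optimization, total generalized variation, distributions}

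\begin{document}

\begin{abstract}
A short proof is given of the theorem of Davoli, Fonseca, and Liu on the existence of optimal weights and differential operators for $PGV$-regularizers of any order. The auxiliary fields are allowed to be distributions, so that no Korn inequality or uniform $BV$ bound is needed. The collective compactness hypothesis of the original theorem is removed, and the reconstructed image is shown to depend continuously, in $L^2$, on the weights and the operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In variational denoising, a corrupted image $u_\eta\in L^2(Q)$ on the cube $Q:=(-1/2,1/2)^N$ is replaced by the minimizer of $\|u-u_\eta\|_{L^2}^2$ plus a regularizer. Classical regularizers are the total variation \cite{ROF} and the total generalized variation $TGV$ \cite{BKP}. When a clean image $u_c$ is available, their weights can be selected by a bilevel scheme, which looks for the reconstruction closest to $u_c$ (see \cite{DSV}).

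Davoli, Fonseca, and Liu \cite{DFL} proposed to train the differential operator as well. They replaced the symmetrized gradient in $TGV^2$ by a first order operator $\B$, obtaining
\[
PGV^2_{\alpha,\B}(u):=\inf\big\{\alpha_0|Du-v|_\Mb+\alpha_1|\B v|_\Mb:\ v\in L^1(Q;\R^N),\ \B v\in\Mb\big\},
\]
and considered, for $\theta\in(0,1)$ and a set $\Sigma$ of operators, the scheme
\begin{align*}
\text{Level 1.}\qquad&(\tilde\alpha,\tilde\B)\in\argmin\big\{\|u_{\alpha,\B}-u_c\|_{L^2}^2:\ \alpha\in[\theta,1/\theta]^2,\ \B\in\Sigma\big\},\\
\text{Level 2.}\qquad&u_{\alpha,\B}:=\argmin\big\{\|u-u_\eta\|_{L^2}^2+PGV^2_{\alpha,\B}(u):\ u\in BV(Q)\big\}.
\end{align*}
Their main result \cite[Theorems 1.1 and 5.4]{DFL} is that this scheme, and its analogue of every order, can be solved. The purpose of this note is to prove that result by a shorter argument and under fewer hypotheses. For second order regularizers the statement is as follows; Theorem \ref{thm:main} covers all orders.

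\begin{theorem}\label{thm:intro}
Let $\Sigma$ be a nonempty compact set of operators such that, for each $\B\in\Sigma$, the space $BV_\B=\{v\in L^1:\B v\in\Mb\}$ embeds compactly into $L^1$. Then Level 2 is uniquely solvable in $BV(Q)$ for all $(\alpha,\B)\in[\theta,1/\theta]^2\times\Sigma$, and the minimum in Level 1 is attained.
\end{theorem}

The proof in \cite{DFL} rests on bounds for $u$ in $BV$ and for $v$ in $L^1$ that persist as the operator varies. It passes through a Korn inequality uniform in $\B$, a uniform equivalence of the $PGV$ and $BV$ norms, the attainment and convergence of the infima defining $PGV$, and a $\Gamma$-convergence theorem. It also assumes a collective compactness property of $\Sigma$ \cite[Assumption 3.3]{DFL}. The published version \cite{DFL23} proceeds by $\Gamma$-convergence as well, with a uniform condition on trace constants. Statement numbers below refer to \cite{DFL}.

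Our observation is that these bounds are unnecessary. The energy controls $u$ in $L^2$ and the residual $\mu:=Du-v$ as a measure. If these two converge weakly, then $v=Du-\mu$ converges as a distribution, and this is enough to pass to the limit in $\B v$. We therefore let $v$ be an arbitrary distribution. The enlarged problem is solvable and stable for \emph{all} operators. The compact embedding is used only once, for a fixed operator, to show that fields of finite energy are integrable, so that the enlarged problem is in fact the original one.

The closest earlier argument is that of Liu \cite{Liu} for the regularizers $|\B u|_\Mb$. It combines weak $L^2$ compactness with mollification and dilation, and Section \ref{sec:stability} follows the same pattern. In that setting there are no auxiliary fields, and the reconstruction lies in $BV_\B$. Weak compactness is also used in \cite{PPRV}, for one fixed arbitrary operator, and in the abstract framework of \cite{DFKS}, where the variational convergence of the functionals is a hypothesis. For the symmetrized gradient, the first part of Proposition \ref{prop:regularity} is classical \cite[Chapter II]{Temam}, and a result of this kind is applied to $TGV$ in \cite{BH}. We prove it by the normalization device familiar from the Peetre--Tartar lemma \cite[Lemma 11.1]{Tartar}, which also appears in \cite{DFL}. What we add is the use of distributional fields to separate the limit in the operator from the question of regularity. The proof relies on no result from these works.

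Section \ref{sec:notation} fixes the notation and a smoothing operator. The enlarged problem is introduced in Section \ref{sec:PGV}, and its stability is proved in Section \ref{sec:stability}. Section \ref{sec:scheme} contains the main theorem, and Section \ref{sec:examples} an example with some comments.

\section{Notation and preliminary results}\label{sec:notation}

Let $V$ and $W$ be finite dimensional Euclidean spaces. By an \emph{operator} from $V$ to $W$ we mean
\[
\B w:=\sum_{i=1}^N B^i\,\partial_i w,\qquad w\in\mathcal D'(Q;V),
\]
with constant linear maps $B^i:V\to W$. Operators form a finite dimensional space, and $\B^n\to\B$ means convergence of the coefficients (called $\ell^\infty$ convergence in \cite{DFL}). For $w\in\mathcal D'(Q;V)$ we set
\[
|w|_\Mb:=\sup\big\{\langle w,\varphi\rangle:\ \varphi\in C_c^\infty(Q;V),\ |\varphi|\le1\big\}\in[0,+\infty].
\]
This is finite exactly when $w$ is a bounded Radon measure, and it equals $\|w\|_{L^1}$ when $w\in L^1$. As a supremum of linear functionals, $|\cdot|_\Mb$ is convex and lower semicontinuous under convergence in $\mathcal D'$. Moreover,
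\begin{equation}\label{eq:product}
\B^n\to\B\ \text{ and }\ w^n\to w\text{ in }\mathcal D'\qquad\Longrightarrow\qquad\B^nw^n\to\B w\text{ in }\mathcal D'.
\end{equation}
Indeed, in components, $\langle\B^nw^n,\varphi\rangle$ is a finite sum of products of a coefficient of $\B^n$ and a number $-\langle w^n_a,\partial_i\varphi_b\rangle$, and both factors converge.

We use the usual smoothing on star-shaped domains. Let $\rho_\varepsilon$ be a standard even, nonnegative mollifier supported in the ball of radius $\varepsilon/4$. For $r\in(0,1)$ and $w\in\mathcal D'(Q;V)$ put
\[
(S_rw)(x):=(\rho_{1-r}*w)(rx).
\]
The set $r\overline Q$ has distance $(1-r)/2$ from $\partial Q$. Hence $S_rw$ is defined and smooth in a neighborhood of $\overline Q$.

\begin{lemma}\label{lem:smoothing}
For every $w\in\mathcal D'(Q;V)$ and every operator $\B$,
\begin{equation}\label{eq:smoothing}
\B S_rw=r\,S_r\B w\qquad\text{and}\qquad\|S_rw\|_{L^1}\le r^{-N}|w|_\Mb.
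\end{equation}
As $r\to1$, we have $S_rw\to w$ in $\mathcal D'$, and also in $L^2$ if $w\in L^2$.
\end{lemma}

\begin{proof}
The identity is the chain rule. For $\varphi\in C_c^\infty(Q;V)$ we have
\[
\langle S_rw,\varphi\rangle=\langle w,\varphi_r\rangle,\qquad\varphi_r:=r^{-N}\rho_{1-r}*\big(\varphi(\cdot/r)\big)\in C_c^\infty(Q;V).
\]
The inequality follows from $\sup|\varphi_r|\le r^{-N}\sup|\varphi|$, and the convergence in $\mathcal D'$ from $\varphi_r\to\varphi$ in $C_c^\infty(Q;V)$. If $w\in L^2$ is extended by zero, then
\[
\|S_rw-w\|_{L^2(Q)}\le r^{-N/2}\|\rho_{1-r}*w-w\|_{L^2(\R^N)}+\|w(r\,\cdot)-w\|_{L^2(\R^N)}\to0.\qedhere
\]
\end{proof}

\section{The $PGV$-seminorms and distributional fields}\label{sec:PGV}

\subsection{Admissible operators and the seminorms}

\begin{definition}\label{def:admissible}
The space $BV_\B$ consists of the maps $w\in L^1(Q;V)$ for which the norm $\|w\|_{L^1}+|\B w|_\Mb$ is finite. We call $\B$ \emph{admissible} if every bounded sequence in $BV_\B$ has a subsequence converging in $L^1(Q;V)$.
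\end{definition}

Fix $k\ge1$, and let $V_l$ be the space of tensors of order $l$ over $\R^N$, so that $V_0=\R$, $V_1=\R^N$, and $V_2=\R^{N\times N}$. A \emph{parameter} is a pair $p=(\alpha,\B[k])$, where
\[
\alpha=(\alpha_0,\dots,\alpha_k)\in(0,+\infty)^{k+1},\qquad\B[k]=(\B_1,\dots,\B_k),
\]
and $\B_l$ is an operator from $V_l$ to $V_{l+1}$, not necessarily admissible. For $v=(v_0,\dots,v_k)$ with $v_l\in\mathcal D'(Q;V_l)$ we write
\[
R_p(v):=\sum_{l=0}^k\alpha_l\,|\B_lv_l-v_{l+1}|_\Mb,\qquad\text{where always }\ \B_0:=D\ \text{ and }\ v_{k+1}:=0.
\]
The following is \cite[Definition 3.6]{DFL}, with the indices of the fields and operators shifted by one.

\begin{definition}
For $u\in L^1(Q)$,
\begin{equation}\label{eq:PGV}
PGV_p^{k+1}(u):=\inf\big\{R_p(v):\ v_0=u,\ v_l\in BV_{\B_l}\text{ for }l=1,\dots,k\big\}.
\end{equation}
\end{definition}

\subsection{The enlarged problem}
Fix $u_\eta\in L^2(Q)$. We minimize over the image and the auxiliary fields together, and ask for no integrability of the latter.

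\begin{definition}
On $X:=L^2(Q)\times\prod_{l=1}^k\mathcal D'(Q;V_l)$ we set
\[
\J_p(v):=\|v_0-u_\eta\|_{L^2}^2+R_p(v),\qquad m(p):=\inf_X\J_p.
\]
\end{definition}

The choice $v=0$ shows that $m(p)$ is finite. For admissible operators, the enlargement creates no new competitors of finite energy.

\begin{proposition}\label{prop:regularity}
\leavevmode
\begin{enumerate}
\item If $\B$ is admissible, $w\in\mathcal D'(Q;V)$, and $|\B w|_\Mb<+\infty$, then $w\in BV_\B$.
\item If $\B_1,\dots,\B_k$ are admissible, $v\in X$, and $R_p(v)<+\infty$, then $v_l\in BV_{\B_l}$ for $l=1,\dots,k$, and $v_0\in BV(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $r_n\to1$, and put $w^n:=S_{r_n}w$ and $c_n:=(1+\|w^n\|_{L^1})^{-1}\in(0,1]$. By \eqref{eq:smoothing}, $\|\B w^n\|_{L^1}\le r_n^{1-N}|\B w|_\Mb$, so $\{c_nw^n\}$ is bounded in $BV_\B$. Along a subsequence, $c_n\to c$ and $c_nw^n\to z$ in $L^1$. Since $w^n\to w$ in $\mathcal D'$ and $\|c_nw^n\|_{L^1}=1-c_n$, we get
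\[
z=cw\qquad\text{and}\qquad\|z\|_{L^1}=1-c.
\]
These two identities exclude $c=0$. Thus $w=z/c\in L^1$.

(2) If $v_{l+1}\in L^1$, then $|\B_lv_l|_\Mb\le|\B_lv_l-v_{l+1}|_\Mb+\|v_{l+1}\|_{L^1}<+\infty$. Starting from $v_{k+1}=0$ and using (1), we obtain $v_l\in BV_{\B_l}$ for $l=k,\dots,1$ in turn. The same inequality for $l=0$ gives $|Dv_0|_\Mb<+\infty$.
\end{proof}

\section{Convergence of minimizers of the enlarged problem}\label{sec:stability}

In this section the operators are arbitrary. Our goal is the following result.

\begin{theorem}\label{thm:stability}
For every parameter $p$, the functional $\J_p$ attains its minimum on $X$, and all minimizers have the same first component $v_0=:u_p$. The map $p\mapsto u_p$ is continuous with respect to the norm of $L^2(Q)$.
\end{theorem}

We need a lower and an upper bound. In both, $p_n=(\alpha^n,\B^n[k])$ is a sequence of parameters converging to a parameter $p$.

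\begin{proposition}\label{prop:lower}
Let $v^n\in X$ satisfy $\sup_n\J_{p_n}(v^n)<+\infty$. Then there is $v\in X$ such that, along a subsequence,
\[
v^n_0\rightharpoonup v_0\ \text{ in }L^2(Q)\qquad\text{and}\qquad R_p(v)\le\liminf_{n\to\infty}R_{p_n}(v^n).
\]
\end{proposition}

\begin{proof}
The images $v_0^n$ are bounded in $L^2$. Since $\alpha_l^n\to\alpha_l>0$, the residuals $\mu_l^n:=\B_l^nv_l^n-v_{l+1}^n$ are bounded in $\Mb$. Pass to a subsequence along which $v_0^n\rightharpoonup v_0$ in $L^2$ and each $\mu_l^n$ converges weakly$^*$ as a measure. By \eqref{eq:product} and induction on $l$, the identity
\[
v_{l+1}^n=\B_l^nv_l^n-\mu_l^n
\]
shows that each $v_l^n$ converges in $\mathcal D'$ to some $v_l$. Hence $\mu_l^n\to\B_lv_l-v_{l+1}$ in $\mathcal D'$ for $l=0,\dots,k$, and the lower semicontinuity of $|\cdot|_\Mb$ gives the inequality.
\end{proof}

\begin{proposition}\label{prop:upper}
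We have $\limsup_{n\to\infty}m(p_n)\le m(p)$.
\end{proposition}

\begin{proof}
Given $v\in X$ and $r\in(0,1)$, define $v^r\in X$ by $v_l^r:=r^lS_rv_l$. By \eqref{eq:smoothing},
\[
\B_lv_l^r-v_{l+1}^r=r^{l+1}S_r(\B_lv_l-v_{l+1}),\qquad l=0,\dots,k,
\]
and therefore $R_p(v^r)\le r^{-N}R_p(v)$. Since $v^r$ is smooth on $\overline Q$, we have $\B_l^nv_l^r\to\B_lv_l^r$ uniformly as $n\to\infty$. Thus
\[
\limsup_{n\to\infty}m(p_n)\le\lim_{n\to\infty}\J_{p_n}(v^r)=\J_p(v^r)\le\|S_rv_0-u_\eta\|_{L^2}^2+r^{-N}R_p(v).
\]
By Lemma \ref{lem:smoothing}, the right-hand side tends to $\J_p(v)$ as $r\to1$. Now take the infimum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Suppose that $p_n\to p$ and that $v^n\in X$ satisfy
\begin{equation}\label{eq:almost}
\limsup_{n\to\infty}\J_{p_n}(v^n)\le m(p).
\end{equation}
After discarding finitely many terms, Proposition \ref{prop:lower} provides $v\in X$ and a subsequence along which $v_0^n\rightharpoonup v_0$ and
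\[
\limsup_{n\to\infty}\|v_0^n-u_\eta\|_{L^2}^2\le m(p)-R_p(v)\le\|v_0-u_\eta\|_{L^2}^2\le\liminf_{n\to\infty}\|v_0^n-u_\eta\|_{L^2}^2.
\]
Here the middle inequality is $m(p)\le\J_p(v)$. Equality must hold throughout. So $v$ minimizes $\J_p$ and, since the norms converge, $v_0^n\to v_0$ strongly in $L^2$.

Taking $p_n=p$ and a minimizing sequence, we obtain a minimizer of $\J_p$. Its first component is unique, because $R_p$ is convex and $\|\cdot-u_\eta\|_{L^2}^2$ is strictly convex. Finally, if $p_n\to p$, then minimizers $v^n$ of $\J_{p_n}$ satisfy \eqref{eq:almost} by Proposition \ref{prop:upper}. Hence every subsequence of $\{u_{p_n}\}$ has a further subsequence converging to $u_p$ in $L^2$.
\end{proof}

\section{Existence for the bilevel training scheme}\label{sec:scheme}

Let $u_\eta,u_c\in L^2(Q)$. (In \cite{DFL} the clean image lies in $BV(Q)$, which is contained in $L^2(Q)$ for $N\le2$. If $u_c\notin L^2(Q)$, the cost below is identically $+\infty$ and every parameter solves Level 1.)

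\begin{definition}
Given $\theta\in(0,1)$ and a nonempty set $\Sigma$ of $k$-tuples $\B[k]$, put $P:=[\theta,1/\theta]^{k+1}\times\Sigma$. The scheme $(\mathcal T_\theta^{k+1})$ is
\begin{align*}
\text{Level 1.}\qquad&(\tilde\alpha,\tilde\B[k])\in\argmin\big\{\|u_{\alpha,\B[k]}-u_c\|_{L^2}^2:\ (\alpha,\B[k])\in P\big\},\\
\text{Level 2.}\qquad&u_{\alpha,\B[k]}:=\argmin\big\{\I_p(u):\ u\in BV(Q)\big\},
\end{align*}
where $p=(\alpha,\B[k])$ and $\I_p(u):=\|u-u_\eta\|_{L^2}^2+PGV_p^{k+1}(u)\in[0,+\infty]$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\theta\in(0,1)$, and let $\Sigma$ be a nonempty, closed, and bounded set of $k$-tuples of admissible operators. For each $p\in P$, Level 2 has exactly one solution in $BV(Q)$, and this solution depends continuously on $p$ in $L^2(Q)$. Level 1 has a solution $(\tilde\alpha,\tilde\B[k])\in P$, with reconstruction $u_{\tilde\alpha,\tilde\B[k]}\in BV(Q)$.
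\end{theorem}

\begin{proof}
Fix $p\in P$. If $u\in BV(Q)\cap L^2(Q)$, then every competitor in \eqref{eq:PGV} belongs to $X$, so $\I_p(u)\ge m(p)$. For all other $u\in BV(Q)$ we have $\I_p(u)=+\infty$.

Let $v$ be a minimizer of $\J_p$. By Proposition \ref{prop:regularity}, $u_p=v_0\in BV(Q)$ and $v$ is a competitor in \eqref{eq:PGV} for $u_p$. Hence $\I_p(u_p)\le\J_p(v)=m(p)$, and $u_p$ solves Level 2. It is the only solution, since $PGV_p^{k+1}$ is convex and the fidelity term is strictly convex.

By Theorem \ref{thm:stability}, $p\mapsto u_p$ is continuous. The cost $\|u_p-u_c\|_{L^2}^2$ therefore attains its minimum on the compact set $P$.
\end{proof}

\begin{remark}
A training set in the sense of \cite[Definition 5.1]{DFL} is closed and bounded, and its operators are admissible by item 3 of \cite[Assumption 3.2]{DFL}. Thus Theorem \ref{thm:main} contains \cite[Theorem 5.4]{DFL} for all $N$ and $k$, and $k=1$ gives Theorem \ref{thm:intro}. The other requirements made there, namely completeness, strict density of smooth maps, finite dimensional null-spaces, and collective compactness, have not been used. For the relation between compact embeddings and finite dimensional null-spaces, see \cite{GR}.
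\end{remark}

\section{An explicit example and observations}\label{sec:examples}

This section is not needed for the proof. Let $N=2$ and $k=1$, and consider the family from \cite[Section 7.2]{DFL},
\[
\B_{s,t}w:=\begin{pmatrix}\partial_1w_1&(1-t)\partial_1w_2+(1-s)\partial_2w_1\\ t\,\partial_1w_2+s\,\partial_2w_1&\partial_2w_2\end{pmatrix},\qquad s,t\in[0,1].
\]
It joins $TGV^2$ ($s=t=1/2$) to its non-symmetric variant ($s=1$, $t=0$). The symmetric part of $\B_{s,t}w$ is $\sym\nabla w$, so $|\sym\nabla w|_\Mb\le|\B_{s,t}w|_\Mb$. The space $BD(Q)=BV_{\sym\nabla}$ embeds compactly into $L^1$ \cite[Chapter II]{Temam}. Hence every $\B_{s,t}$ is admissible, and Theorem \ref{thm:main} applies to the whole family.

\begin{remark}
The same family shows why it is useful to avoid uniform Korn inequalities. For $s\ne t$, the equation $\B_{s,t}w=0$ forces $\nabla w=0$, so the null-space $\mathcal N(\B_{s,t})$ consists of the constants. The rotation $w(x)=(x_2,-x_1)$ has a fixed positive $L^1$ distance from the constants, whereas $|\B_{s,t}w|_\Mb=\sqrt2\,|s-t|$. Consequently the estimate
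\[
\operatorname{dist}_{L^1}\big(w,\mathcal N(\B_{s,t})\big)\le C\,|\B_{s,t}w|_\Mb
\]
does not hold with a single constant $C$ in any neighborhood of $(s,t)=(1/2,1/2)$. In particular, Proposition 4.3 of the preprint \cite{DFL} fails as stated for this family, although the existence theorem holds.
\end{remark}

\begin{remark}
Admissibility cannot simply be dropped from Theorem \ref{thm:main}. If $k=1$ and $\B_1=0$, then $PGV_p^2$ vanishes on $C^\infty(\overline Q)$, so the infimum in Level 2 is zero. It is not attained when $u_\eta\notin BV(Q)$. The enlarged problem still has a solution, with $u_p=u_\eta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} K.~Bredies and M.~Holler, \emph{Regularization of linear inverse problems with total generalized variation}, J. Inverse Ill-Posed Probl. \textbf{22} (2014), 871--913.

\bibitem{BKP} K.~Bredies, K.~Kunisch, and T.~Pock, \emph{Total generalized variation}, SIAM J. Imaging Sci. \textbf{3} (2010), 492--526.

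\bibitem{DFKS} E.~Davoli, R.~Ferreira, C.~Kreisbeck, and H.~Sch\"onberger, \emph{Structural changes in nonlocal denoising models arising through bi-level parameter learning}, arXiv:2209.06256.

\bibitem{DFL} E.~Davoli, I.~Fonseca, and P.~Liu, \emph{Adaptive image processing: first order PDE constraint regularizers and a bilevel training scheme}, arXiv:1902.01122, February 2019.

\bibitem{DFL23} E.~Davoli, I.~Fonseca, and P.~Liu, \emph{Adaptive image processing: first order PDE constraint regularizers and a bilevel training scheme}, J. Nonlinear Sci. \textbf{33} (2023), Article 41.

\bibitem{DSV} J.~C.~De los Reyes, C.-B.~Sch\"onlieb, and T.~Valkonen, \emph{Bilevel parameter learning for higher-order total variation regularisation models}, J. Math. Imaging Vision \textbf{57} (2017), 1--25.

\bibitem{GR} F.~Gmeineder and B.~Rai\c{t}\u{a}, \emph{Embeddings for $\mathbb A$-weakly differentiable functions on domains}, arXiv:1709.04508.

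\bibitem{Liu} P.~Liu, \emph{Adaptive image processing: a bilevel structure learning approach for mixed-order total variation regularizers}, arXiv:1903.06911.

\bibitem{PPRV} V.~Pagliari, K.~Papafitsoros, B.~Rai\c{t}\u{a}, and A.~Vikelis, \emph{Bilevel training schemes in imaging for total variation-type functionals with convex integrands}, SIAM J. Imaging Sci. \textbf{15} (2022), 1690--1728.

\bibitem{ROF} L.~I.~Rudin, S.~Osher, and E.~Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D \textbf{60} (1992), 259--268.

\bibitem{Tartar} L.~Tartar, \emph{An Introduction to Sobolev Spaces and Interpolation Spaces}, Springer, Berlin, 2007.

\bibitem{Temam} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
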